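\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathscr Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Location of spikes: the sharp energy threshold]{On the sharp energy threshold for the location of spikes in the magnetic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study where solutions of the semiclassical nonlinear Schr\"odinger equation in dimension $N$, with potentials $V$, $K$ and an external magnetic field, can concentrate. If the energy is $o(\eps^{N-1})$, which allows for $o(1/\eps)$ spikes, every concentration point satisfies a condition that does not involve the magnetic field. For power nonlinearities it must be a critical point of the ground energy map. The same holds at isolated concentration points with no energy bound at all. The threshold is optimal: for subcritical powers, the least energy that holds a spike at a noncritical point, measured in a ball of radius $r$, is of exact order $\eps^{N-1}r/|\log r|$.
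\end{abstract}

\maketitle

\section{Introduction}

The amplitude $u$ of a standing wave $e^{-i\omega t/\eps}u(x)$ of a focusing Schr\"odinger equation in an external electromagnetic field solves
\begin{equation}\label{S}\tag{$S_\eps$}
\left(\tfrac{\eps}{i}\nabla-A(x)\right)^2u+V(x)u=K(x)f(|u|^2)u
\qquad\text{in }\Omega\subset\R^N .
\end{equation}
Here $\eps>0$ is the Planck constant, $A$ is a vector potential for the magnetic field $B$, and $V,K$ are scalar potentials. As $\eps\to0$, solutions form spikes of width $\eps$. Each spike contributes an amount of order $\eps^N$ to the energy
$$
E_\eps(u;O)=\int_O\left|\left(\tfrac{\eps}{i}\nabla-A\right)u\right|^2+|u|^2\,dx .
$$
Such solutions have been constructed in many papers (see \cite{fw} for $A=0$ and \cite{ku,cs,cjs} for $A\ne0$). For $f(s)=s^{(p-1)/2}$ their spikes sit at critical points of the ground energy map, which up to a constant factor is
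\begin{equation}\label{sigma}
\Sigma(z)=V(z)^{\frac{\kappa_p}{2p-2}}K(z)^{-\frac2{p-1}},
\qquad \kappa_p:=N+2-(N-2)p .
\end{equation}
That this location is necessary was shown for $A=0$ by Wang \cite{wang} and Wang and Zeng \cite{wz}; see \cite{ss1} for general $f$. The magnetic case, with $N=3$, is due to Secchi and Squassina \cite{ss}. They assume that the energy is $O(\eps^3)$, that the solutions concentrate in one ball of radius $O(\eps)$, and that $A'$, $\nabla V$, $\nabla K$ grow at most exponentially. For general $f$ their necessary condition contains a term involving $A'$, and they leave open whether this term can affect the location.

The magnetic field does matter in other regimes: when it is of size $1/\eps$ \cite{dv}, at higher order when $V$ and $K$ are constant \cite{wazh}, and when the solutions concentrate on a circle \cite{bcn}. Even for $A=0$, solutions of energy at least $\eps^{N-1}$ can concentrate on curves or spheres away from the critical points of $\Sigma$ \cite{amn,dkw,mmm}. For $N=1$, families of about $1/\eps$ spikes fill whole intervals, and they are described in detail in \cite{ft,fmt}. For $N\ge2$ we know of no necessary condition for arbitrary solutions with energy between $\eps^N$ and $\eps^{N-1}$.

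Our aim is to close this gap. We introduce a set $\mathfrak S_f$ of \emph{balanced points}, which does not depend on $A$ and which for powers is the critical set of \eqref{sigma}. The main result, Theorem~\ref{main}, says that a solution with a spike at an unbalanced point $x_0$ satisfies
\begin{equation}\label{intro}
E_\eps(u;B_r(x_0))\ge c\,\eps^{N-1}\frac{r}{|\log r|}.
\end{equation}
Hence all concentration points are balanced as long as the energy is $o(\eps^{N-1})$. Isolated concentration points are balanced whatever the energy. These results are local, hold in every dimension, include the critical exponent, and need no monotonicity of $f$. They seem to be new even for $A=0$. For energies $O(\eps^N)$, Theorem~\ref{bounded} gives a finer condition, valid for any cluster of spikes. It removes the growth and single-spike hypotheses from \cite{ss}, and the magnetic term found there turns out to vanish identically.

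Estimate \eqref{intro} cannot be improved. For subcritical powers, Theorem~\ref{chain} shows that it is attained up to a constant, logarithm included, at every point and for all $A,V,K$. Theorem~\ref{ring} shows that at energy $\eps^{N-1}$ a magnetic field can hold entire solutions in a potential without critical points.

The idea behind \eqref{intro} is mechanical. A group of $j$ spikes near an unbalanced point feels a net force, which has to be transmitted across every surrounding sphere. Since tails decay exponentially, another spike must lie within a radial distance of order $\eps\log(1/(\eps j))$. Summing over $j$ gives the bound. The use of Pohozaev identities goes back, in this context, to \cite{wang,wz,ss}. The fact that a localized steady current feels no net force from a uniform field is classical, and a related heuristic for spikes is given in \cite{dv}.

\begin{center}\textbf{Notations}\end{center}
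\begin{enumerate}
\item $a\cdot b=\Re(a\bar b)$ for $a,b\in\C$, and $\langle x\mid y\rangle$ is the scalar product of $\R^N$.
\item $D_j=\eps\partial_j-iA_j$ and $B_{jk}=\partial_jA_k-\partial_kA_j$. Thus $(\frac\eps i\nabla-A)^2=-\sum_jD_jD_j$.
\item $F(s)=\frac12\int_0^sf(t)\,dt$.
\item $c,C$ are positive constants independent of $\eps$ and of the solution.
\end{enumerate}

\section{Setting of the Problem and Preliminary Results}

Let $N\ge1$ and let $\Omega\subset\R^N$ be open. We assume that $A,V,K$ are of class $C^1$ in $\Omega$, that $V,K>0$, and that $f\colon[0,\infty)\to[0,\infty)$ is continuous with
$$
f(0)=0,\qquad f(s)\le C\big(1+s^{\frac{p-1}2}\big)\quad\text{for some $p>1$ with $\kappa_p\ge0$}.
$$
Thus $\kappa_p>0$ is the subcritical case and $\kappa_p=0$ the critical one. A \emph{solution} is a weak solution in $H^1_{\rm loc}$; no boundary condition is imposed. The diamagnetic and Kato inequalities give
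\begin{equation}\label{kato}
\eps|\nabla|u||\le|Du|,\qquad -\eps^2\Delta|u|+V|u|\le Kf(|u|^2)|u| .
\end{equation}
Solutions are therefore locally bounded \cite{bk}, and they lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$. We write
$$
\mu=|Du|^2+|u|^2+F(|u|^2)+f(|u|^2)|u|^2 .
$$
Throughout Sections 2 and 3 we fix $z_0\in\Omega$ and $R_0\le1$ with $\overline B_{R_0}(z_0)\subset\Omega$, and we take $\eps\le1$. We also fix $\delta_0>0$ such that $Kf(s)\le V/2$ in $B_{R_0}(z_0)$ for $s\le\delta_0^2$.

\subsection{Balanced points}

Let $\mathcal K_f\subset[0,\infty)^3$ be the smallest closed convex cone containing the curve $s\mapsto(s,F(s),sf(s))$.

\begin{definition}
A point $z\in\Omega$ is \emph{balanced} if the system
\begin{equation}\label{system}
\begin{cases}
M\nabla V(z)-2P\nabla K(z)=0,\\
(N-2)H+NV(z)M-2NK(z)P=0,\\
H+V(z)M-K(z)G=0
\end{cases}
\end{equation}
has a nonzero solution $(H,M,P,G)\in[0,\infty)\times\mathcal K_f$. The set of balanced points is denoted by $\mathfrak S_f$. For $q\in\R$ we also put
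$$
\mathfrak S_q=\{z\in\Omega:\ \kappa_qK(z)\nabla V(z)=4V(z)\nabla K(z)\}.
$$
\end{definition}

Note that $\mathfrak S_p$ is the critical set of \eqref{sigma}.

\begin{lemma}\label{explicit}
\begin{enumerate}
\item[(i)] If $f(s)=s^{(p-1)/2}$, then $\mathfrak S_f=\mathfrak S_p$.
\item[(ii)] If $\vartheta F(s)\le sf(s)\le\Theta F(s)$ for all $s$, then $\mathfrak S_f\subset\bigcup_{\vartheta\le q+1\le\Theta}\mathfrak S_q$.
\item[(iii)] Suppose that $sf(s)\le\Theta F(s)$ for large $s$, with $(N-2)\Theta<2N$. Then at each balanced point $\nabla V=\tau\nabla K$ for some $\tau\ge0$. If $N=2$, then $\tau=V/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Eliminating $H$ from \eqref{system} gives
\begin{equation}\label{elim}
2VM=K\big(2NP-(N-2)G\big).
\end{equation}
In case (ii) we have $\vartheta P\le G\le\Theta P$ on $\mathcal K_f$. If $P=0$, then $G=0$, and the third equation gives $H=M=0$. So $P>0$ and $G=(q+1)P$ with $\vartheta\le q+1\le\Theta$. Then $2VM=\kappa_qKP$, and the first equation says that $z\in\mathfrak S_q$.

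This also gives $\mathfrak S_f\subset\mathfrak S_p$ in case (i). For the converse take $P=1$, $G=p+1$, $M=\kappa_pK/(2V)$ and $H=N(p-1)K/2$.

In case (iii) we have $G\le\Theta P+CM$ on $\mathcal K_f$. If $M=0$, then \eqref{elim} forces $P=G=0$, and so $H=0$. Hence $M>0$ and we take $\tau=2P/M$. For $N=2$ this equals $V/K$ by \eqref{elim}.
\end{proof}

\subsection{Conservation laws}

It is convenient to put $D_0u=iu$. For $1\le j\le N$ and $0\le k\le N$ let
$$
T_{jk}=D_ju\cdot D_ku-\delta_{jk}\Big(\tfrac12|Du|^2+\tfrac12V|u|^2-KF(|u|^2)\Big).
$$
Then $J_j:=T_{j0}$ is the current, and the other entries form the stress tensor. Set $\Phi_0=0$ and
$$
\Phi_k=\sum_jJ_jB_{jk}+\tfrac12|u|^2\partial_kV-F(|u|^2)\partial_kK,\qquad 1\le k\le N .
$$

\begin{lemma}\label{laws}
Let $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and let $Q=-\sum_jD_jD_ju+Vu-Kf(|u|^2)u$. Then
\begin{equation}\label{law}
\sum_{j=1}^N\partial_jT_{jk}=-\eps^{-1}Q\cdot D_ku-\Phi_k,\qquad 0\le k\le N .
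\end{equation}
\end{lemma}

\begin{proof}
We have $\eps\partial_j(a\cdot b)=D_ja\cdot b+a\cdot D_jb$ and $D_jD_k-D_kD_j=-i\eps B_{jk}$. Hence $\eps\operatorname{div}J=\sum_jD_jD_ju\cdot iu=-Q\cdot iu$. For $k\ge1$,
$$
\eps\sum_j\partial_jT_{jk}=-Q\cdot D_ku+\sum_jD_ju\cdot(D_jD_k-D_kD_j)u-\eps\big(\tfrac12|u|^2\partial_kV-F\,\partial_kK\big),
$$
and the middle sum equals $-\eps\sum_jJ_jB_{jk}$.
\end{proof}

Let $\mathcal D(H,M,P,G)$ be the sum of the moduli of the three left-hand sides of \eqref{system} at $z=z_0$.

\begin{lemma}\label{defect}
There is a function $\varpi$, with $\varpi(R)\to0$ as $R\to0$, such that the following holds. Let $R\le R_0$, let $\chi\ge0$ be Lipschitz with compact support in $B_R(z_0)$, and let $u$ solve \eqref{S} near the support of $\chi$. Put
$$
(H,M,P,G)=\int\chi\,\big(|Du|^2,\ |u|^2,\ F(|u|^2),\ f(|u|^2)|u|^2\big)\,dx .
$$
Then
$$
\mathcal D(H,M,P,G)\le\varpi(R)\int\chi\mu+C\int|\nabla\chi|\,\mu .
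$$
\end{lemma}

\begin{proof}
Note that $|T_{jk}|+|\Phi_k|\le C\mu$. Testing \eqref{law} with $\chi$ gives $|\int\chi\Phi_k|\le C\int|\nabla\chi|\mu$. Since $B,\nabla V,\nabla K$ are continuous, freezing them at $z_0$ costs at most $\varpi(R)\int\chi\mu$. The frozen magnetic term is $\sum_jB_{jk}(z_0)\int\chi J_j$. Testing $\operatorname{div}J=0$ with $\chi\,(x-z_0)_j$ yields
$$
\int\chi J_j=-\int(x-z_0)_j\langle J\mid\nabla\chi\rangle ,
$$
so this term is also bounded by $C\int|\nabla\chi|\mu$. This proves the estimate for the first line of \eqref{system}.

Next, test \eqref{law} with $\chi\,(x-z_0)_k$ and sum over $k\ge1$. We get
$$
\Big|\int\chi\big((N-2)|Du|^2+NV|u|^2-2NKF\big)\Big|\le CR\int(\chi+|\nabla\chi|)\mu .
$$
Finally, testing \eqref{S} with $\chi u$ gives
$$
\Big|\int\chi\big(|Du|^2+V|u|^2-Kf(|u|^2)|u|^2\big)\Big|\le\eps\int|\nabla\chi|\mu .
$$
Freezing $V$ and $K$ in these two inequalities costs $CR\int\chi\mu$, and gives the other two lines.
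\end{proof}

\subsection{Concentration of solutions}

\begin{lemma}\label{small}
For every $\delta>0$ there is $\eta>0$ with the following property. If $u$ solves \eqref{S} in $B_\eps(x)\subset B_{R_0}(z_0)$ and $E_\eps(u;B_\eps(x))\le\eta\eps^N$, then $|u(x)|\le\delta$. If $\kappa_p>0$, any bound on $\eps^{-N}E_\eps(u;B_\eps(x))$ gives a bound on $|u(x)|$.
\end{lemma}

\begin{proof}
By \eqref{kato}, the function $w(y)=|u(x+\eps y)|$ satisfies
$$
\|w\|^2_{H^1(B_1)}\le\eps^{-N}E_\eps(u;B_\eps(x)),\qquad -\Delta w\le C(1+w^{p-1})w .
$$
If $\kappa_p>0$, then $w^{p-1}$ is bounded in $L^q(B_{1/2})$ for some $q>N/2$. The local maximum principle \cite[Theorem 4.1]{hl} then gives $w(0)\le C\|w\|_{L^2(B_1)}$, with $C$ depending on that bound. (For $N=1$ the Sobolev embedding suffices.)

If $\kappa_p=0$, test with $\zeta^2w^p$, where $\zeta$ is a cut-off function equal to $1$ on $B_{1/2}$. The Sobolev and H\"older inequalities give
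$$
\|\zeta w^{\frac{p+1}2}\|_{p+1}^2\le C\|w\|_{p+1}^{p+1}+C\|w\|_{p+1}^{p-1}\|\zeta w^{\frac{p+1}2}\|_{p+1}^2 .
$$
For small $\eta$ the last term is absorbed. So $w^{p-1}$ is bounded in $L^q(B_{1/2})$ with $q=N(p+1)/4>N/2$, and we conclude as before.
\end{proof}

\begin{lemma}\label{decay}
There are $\theta\in(0,1)$ and $C>0$ with the following property. Let $S$ be a measurable set, $\ell\ge1$ an integer, and $S^\ell=\{x:\operatorname{dist}(x,S)\le\ell\eps\}\subset B_{R_0}(z_0)$. If $u$ solves \eqref{S} near $S^\ell$ and $|u|\le\delta_0$ on $S^\ell$, then
$$
\int_S\mu\le C\theta^\ell\int_{S^\ell}|u|^2 .
$$
\end{lemma}

\begin{proof}
We use the hole-filling argument. For $0\le j<\ell$ let
$$
\zeta=\min\{1,(j+1-\operatorname{dist}(x,S)/\eps)^+\}.
$$
On $S^\ell$ we have $Kf(|u|^2)\le V/2$ and $\mu\le C(|Du|^2+|u|^2)$. Testing \eqref{S} with $\zeta^2u$ therefore gives
$$
\int_{S^j}\mu\le C\eps^2\int|\nabla\zeta|^2|u|^2\le C\int_{S^{j+1}\setminus S^j}|u|^2 .
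$$
Hence $\int_{S^j}\mu\le\frac C{C+1}\int_{S^{j+1}}\mu$. Iterate this up to $S^{\ell-1}$, and then use the displayed inequality with $j=\ell-1$.
\end{proof}

From now on $\eps_h\to0$, and $u_h$ solves $(S_{\eps_h})$ in $\Omega$. We use the weakest natural notion of concentration.

\begin{definition}
The \emph{concentration set} $\Z$ of $(u_h)$ is the set of points of $\Omega$ that have no neighborhood on which $u_h\to0$ uniformly.
\end{definition}

The set $\Z$ is closed in $\Omega$. In \cite{ss}, $z_0$ is a \emph{pointwise} concentration point if $|u_h(z_0)|\ge\varrho>0$ and, for each $\delta>0$, there is $\rho$ such that $|u_h|\le\delta$ outside $B_{\rho\eps_h}(z_0)$ for large $h$. In that case $\Z=\{z_0\}$.

\begin{lemma}\label{peak}
If $z_0\in\Z$, then along a subsequence there are points $x_h\to z_0$ with $|u_h(x_h)|>\delta_0$.
\end{lemma}

\begin{proof}
Otherwise $|u_h|\le\delta_0$ on some ball $B_{3\rho}(z_0)$ for all large $h$. Lemma~\ref{decay} gives $E_{\eps_h}(u_h;B_{2\rho}(z_0))\le Ce^{-c/\eps_h}$. By Lemma~\ref{small}, $u_h\to0$ uniformly on $B_\rho(z_0)$, a contradiction.
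\end{proof}

\section{The Main Result}

\begin{theorem}\label{main}
Let $z_0\notin\mathfrak S_f$ and $\delta>0$. There exist $c,R>0$ such that, whenever $0<\eps\le r\le R$, $|x_0-z_0|\le R$, and $u$ solves \eqref{S} in $B_r(x_0)$ with $|u(x_0)|>\delta$, we have
\begin{equation}\label{lower}
E_\eps(u;B_r(x_0))\ge c\,\eps^{N-1}\frac r{|\log r|}.
\end{equation}
Moreover, for any sequence of solutions $(u_h)$, a point $z\in\Z$ belongs to $\mathfrak S_f$ in each of the following cases:
\begin{enumerate}
\item[(i)] $E_{\eps_h}(u_h;O)=o(\eps_h^{N-1})$ for some neighborhood $O$ of $z$;
\item[(ii)] the connected component of $z$ in $\Z$ is $\{z\}$, with no assumption on the energy.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\delta\le\delta_0$. Let $\eta$ be given by Lemma~\ref{small}. The proof has four steps.

\smallskip\noindent\textbf{Step I.} There is $R\le R_0/2$ such that
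\begin{equation}\label{cheeger}
\int\chi\mu\le C\int|\nabla\chi|\,\mu
\end{equation}
for every Lipschitz $\chi\ge0$ with compact support in $B_{2R}(z_0)$ and every solution defined near that support.

Indeed, $\mathcal D$ is continuous and positively homogeneous of degree one. Since $z_0\notin\mathfrak S_f$, on the closed cone $[0,\infty)\times\mathcal K_f$ it vanishes only at the origin. By compactness, $\mathcal D\ge c_0(H+M+P+G)$ on this cone for some $c_0>0$. The vector $(H,M,P,G)$ of Lemma~\ref{defect} lies in the cone, being an integral of elements of it, and $H+M+P+G=\int\chi\mu$. It suffices to choose $R$ with $\varpi(2R)\le c_0/2$.

\smallskip\noindent\textbf{Step II.} Let $u,x_0,r$ be as in the statement, and let $n=\lfloor r/\eps\rfloor\ge1$. Consider the shells
$$
S_k=\{k\eps\le|x-x_0|<(k+1)\eps\},\qquad0\le k<n .
$$
Call $S_k$ \emph{heavy} if $E_\eps(u;S_k)>\eta\eps^N/3$, and \emph{light} otherwise. By Lemma~\ref{small}, $S_0$ is heavy. Let $0=k_1<\dots<k_m$ be the indices of the heavy shells, and put $k_{m+1}=n$. Note that $\eps m\le r<1$. We claim that
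\begin{equation}\label{gap}
k_{j+1}-k_j\le C\Big(1+\log\frac1{\eps j}\Big),\qquad1\le j\le m .
\end{equation}
We may suppose that $k_{j+1}-k_j\ge8$. Put
$$
\ell=\big\lfloor\tfrac12(k_{j+1}-k_j)\big\rfloor-3\ge1,\qquad k=k_j+\ell+3 .
$$
All the shells with indices from $k-\ell-2$ to $k+\ell+2$ are light. If $\operatorname{dist}(x,S_k)\le\ell\eps$, the ball $B_\eps(x)$ is covered by three of them, so $|u(x)|\le\delta$ by Lemma~\ref{small}. Lemma~\ref{decay} then gives
$$
\int_{S_k}\mu\le C\ell\,\theta^\ell\eps^N .
$$
Now use \eqref{cheeger} with $\chi=\min\{1,(k+1-|x-x_0|/\eps)^+\}$. This function equals $1$ on $j$ heavy shells, so
$$
\tfrac13\,j\eta\,\eps^N\le\frac C\eps\int_{S_k}\mu\le C\ell\,\theta^\ell\eps^{N-1}.
$$
Thus $\eps j\le C\theta^{\ell/2}$, which gives \eqref{gap}.

\smallskip\noindent\textbf{Step III.} Put $s=\eps m$. Summing \eqref{gap} and using $m!\ge(m/e)^m$, we obtain
$$
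\frac r2\le\eps n\le C\eps\sum_{j=1}^m\Big(1+\log\frac1{\eps j}\Big)\le Cs\Big(2+\log\frac1s\Big).
$$
The right-hand side is increasing in $s\in(0,1]$. After decreasing $R$, this rules out $s\le r^2$. Hence $\log(1/s)\le2|\log r|$, and so $s\ge cr/|\log r|$. Since $E_\eps(u;B_r(x_0))\ge\frac13\eta\,s\,\eps^{N-1}$, estimate \eqref{lower} follows.

\smallskip\noindent\textbf{Step IV.} Suppose that $z_0\in\Z\setminus\mathfrak S_f$, and take $\delta=\delta_0$. We show that (i) and (ii) both fail at $z_0$. Let $x_h$ be as in Lemma~\ref{peak}. Applying \eqref{lower} in $B_r(x_h)$, with $r$ small and fixed, contradicts (i).

Assume (ii). In the compact space $\Z\cap\overline B_R(z_0)$, the component of a point is the intersection of the open and closed sets containing it. So there is a compact set $\Z_0$, with $z_0\in\Z_0\subset\Z\cap B_R(z_0)$, at positive distance from $\Z\setminus\Z_0$. Choose $0\le\chi\in C_c^\infty(B_R(z_0))$ equal to $1$ near $\Z_0$ and to $0$ near $\Z\setminus\Z_0$. The support of $\nabla\chi$ is compact and disjoint from $\Z$. Hence $|u_h|\le\delta_0$ on a fixed neighborhood of it for large $h$. Writing $\mu_h$ for the density of $u_h$, Lemma~\ref{small}, \eqref{cheeger} and Lemma~\ref{decay} give
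$$
\eta\,\eps_h^N\le\int\chi\mu_h\le C\int|\nabla\chi|\mu_h\le Ce^{-c/\eps_h}
$$
along a subsequence. This is impossible.
\end{proof}

Lemma~\ref{explicit} makes the conclusion explicit.

\begin{corollary}
Assume that the energy of $(u_h)$ is locally $o(\eps_h^{N-1})$, or that $\Z$ is totally disconnected. If $f(s)=s^{(p-1)/2}$, then $\Z$ consists of critical points of \eqref{sigma}. For any $f$ as in Lemma~\ref{explicit}(iii), it consists of critical points of $V$ when $K$ is constant, and of critical points of $V/K$ when $N=2$.
\end{corollary}

For a bounded number of spikes the condition can be expressed through the limiting equation
\begin{equation}\label{limit}
-\Delta U+V(z)U=K(z)f(|U|^2)U,\qquad U\in H^1(\R^N,\C)\setminus\{0\},
\end{equation}
whose action is $I_z(U)=\int\frac12|\nabla U|^2+\frac12V(z)|U|^2-K(z)F(|U|^2)$.

\begin{theorem}\label{bounded}
Let $\kappa_p>0$ and $z_0\in\Z$. Assume that $E_{\eps_h}(u_h;O)=O(\eps_h^N)$ for some neighborhood $O$ of $z_0$. Then there are $m\ge1$ solutions $U_1,\dots,U_m$ of \eqref{limit} with $z=z_0$ such that
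\begin{equation}\label{profiles}
\nabla V(z_0)\sum_{j=1}^m\int_{\R^N}\frac{|U_j|^2}2=\nabla K(z_0)\sum_{j=1}^m\int_{\R^N}F(|U_j|^2).
\end{equation}
If $z_0$ is a pointwise concentration point, one can take $m=1$.
\end{theorem}

\begin{proof}
Pass to the subsequence of Lemma~\ref{peak}. By Lemma~\ref{small}, each point near $z_0$ where $|u_h|>\delta_0$ is the center of an $\eps_h$-ball of energy at least $\eta\eps_h^N$. Only boundedly many such balls can be disjoint. Pass to a further subsequence along which their centers converge. Merge the centers that stay at distance $O(\eps_h)$, and discard those that do not tend to $z_0$. We obtain $\rho_0,L>0$ and points $x_h^1,\dots,x_h^m\to z_0$, with $m\ge1$, such that $|u_h(x_h^j)|>\delta_0$, $|x_h^i-x_h^j|/\eps_h\to\infty$ for $i\ne j$, and
$$
|u_h|\le\delta_0\quad\text{in }B_{2\rho_0}(z_0)\setminus\bigcup_jB_{L\eps_h}(x_h^j).
$$
In the pointwise case $m=1$.

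The functions $e^{-i\langle A(x_h^j)\mid y\rangle}u_h(x_h^j+\eps_hy)$ solve the rescaled equation with vector potential $A(x_h^j+\eps_hy)-A(x_h^j)$, which tends to $0$ in $C^1_{\rm loc}$. They are locally bounded by Lemma~\ref{small}, hence bounded in $W^{2,q}_{\rm loc}$. Up to a subsequence they converge in $C^1_{\rm loc}$ to functions $U_j$ with $|U_j(0)|\ge\delta_0$. By Fatou's lemma $U_j\in H^1$, so $U_j$ solves \eqref{limit}.

By Lemma~\ref{decay}, for each $\ell\ge1$ the integral of $\eps_h^{-N}\mu_h$ over
$$
B_{\rho_0}(z_0)\setminus\bigcup_jB_{(L+\ell)\eps_h}(x_h^j)
$$
is at most $C\theta^\ell$ for large $h$. Let $\rho\le\rho_0$, and let $0\le\chi\le1$ be supported in $B_\rho(z_0)$ and equal to $1$ near $z_0$. It follows that $\eps_h^{-N}\int|\nabla\chi|\mu_h\to0$. It also follows that, in the notation of Lemma~\ref{defect}, $\eps_h^{-N}(H,M,P,G)$ converges to the sum of the corresponding integrals of the $U_j$. This limit does not depend on $\rho$, and by Lemma~\ref{defect} the value of $\mathcal D$ at it is at most $C\varpi(\rho)$. Letting $\rho\to0$ gives \eqref{profiles}.
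\end{proof}

We now compare with \cite{ss}. There $\Omega=\R^3$, $\inf V>0$, $\sup K<\infty$, and $\int|Du_h|^2+V|u_h|^2=O(\eps_h^3)$. The function $f$ is $C^1$, increasing and subcritical, with $0<\vartheta F(s)\le sf(s)$ for some $\vartheta>2$. The set $\mathfrak S^*$ of \cite{ss} consists of the points $z$ at which $0$ lies in the closed convex hull of the vectors
\begin{equation}\label{ssvector}
\sum_j\nabla A_j(z)\int\Re(i\bar U\partial_jU)+\nabla_zI_z(U),\qquad U\text{ a solution of \eqref{limit}}.
\end{equation}
Let $\Sigma(z)$ be the least action of a real solution of \eqref{limit}, and let $\mathcal I_\eps$ be the action of \eqref{S}.

\begin{corollary}\label{compare}
In this setting, with no growth condition on $A',\nabla V,\nabla K$, the first term in \eqref{ssvector} vanishes. Thus $\mathfrak S^*$ is independent of $A$. Moreover $\Z\subset\mathfrak S^*$. If $z_0\in\Z$ and $\eps_h^{-3}\mathcal I_{\eps_h}(u_h)\to\Sigma(z_0)$, then $0$ belongs to the Clarke subdifferential $\partial_C\Sigma(z_0)$.
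\end{corollary}

\begin{proof}
The field $\Re(i\bar U\nabla U)$ is integrable, and it is divergence free by Lemma~\ref{laws}. Test with $y_j\zeta(y/\rho)$, where $\zeta$ is a cut-off function, and let $\rho\to\infty$. This shows that its integral is zero. The inclusion $\Z\subset\mathfrak S^*$ now follows from \eqref{profiles}.

For the last claim we argue as in \cite{ss}, using the following facts from \cite[Section 2.1]{ss} and \cite{wz}. The least action of complex solutions of \eqref{limit} is also $\Sigma(z)>0$, and it is attained only by real solutions times a constant phase. The map $\Sigma$ is locally Lipschitz. Its right derivative along $w$ is the infimum of $\langle\nabla_zI_z(U)\mid w\rangle$ over the real least action solutions $U$.

On solutions the action is the integral of $K(\frac12f(|u|^2)|u|^2-F(|u|^2))\ge0$. Fatou's lemma therefore gives $\sum_jI_{z_0}(U_j)\le\Sigma(z_0)$. So $m=1$ and $U_1$ has least action. By \eqref{profiles}, all right derivatives of $-\Sigma$ at $z_0$ are nonnegative. Hence $0\in\partial_C(-\Sigma)(z_0)=-\partial_C\Sigma(z_0)$.
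\end{proof}

\begin{remark}
It is asked in \cite{ss} whether, for general $f$, pointwise concentration at $z_0$ is equivalent to $\eps_h^{-3}\mathcal I_{\eps_h}(u_h)\to\Sigma(z_0)$. As stated, both implications fail for every $f$. Take $A=0$, $V=K=1$ and $u_h=U(x/\eps_h)$, where $U$ solves \eqref{limit} and $U(0)\ne0$. Then $0$ is the only pointwise concentration point. If $U$ has least action, the energy condition holds at every point. If $U$ is one of the solutions of larger action found in \cite{bl}, it holds at no point. The same examples apply to powers, so the equivalence stated for them in \cite{ss} needs additional hypotheses. This is why Corollary~\ref{compare} assumes $z_0\in\Z$.
\end{remark}

We leave the following point open.

\begin{question}
Let $f$ be subcritical but not a power. If the energy is $o(\eps^{N-1})$ but not $O(\eps^N)$, does one still have $\Z\subset\mathfrak S^*$, and not merely $\Z\subset\mathfrak S_f$?
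\end{question}

\section{Optimality of the Threshold}

In this section $f(s)=s^{(p-1)/2}$ with $\kappa_p>0$, and $g(v)=|v|^{p-1}v$.

\subsection{Chains of spikes}

\begin{theorem}\label{chain}
Let $z_0$ be any point of $\Omega$. There exist $\delta,C,R>0$ such that, for $0<r\le R$ and $0<\eps\le r/|\log r|$, problem \eqref{S} has a solution in $B_r(z_0)$ with
$$
|u(z_0)|>\delta,\qquad E_\eps(u;B_r(z_0))\le C\eps^{N-1}\frac r{|\log r|}.
$$
\end{theorem}

The solution is a taut chain of spikes. We use the reduction of \cite{fw}, made uniform in the number of spikes as in \cite{lnw}. Chains of spikes appear in \cite{mal,acw}, and balancing by fluxes is familiar from the theory of constant mean curvature surfaces \cite{kap}.

Let $U$ be the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^N)$, and let $\partial_0$ denote multiplication by $i$. We use two known facts.
\begin{itemize}
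\item Both $U(s)$ and $-U'(s)$ are asymptotic to $c\,s^{-(N-1)/2}e^{-s}$ as $s\to\infty$ \cite{gnn}.
\item The kernel of $\mathcal L_0=-\Delta+1-g'(U)$ in $H^1(\R^N,\C)$ is the real span of $\partial_0U,\dots,\partial_NU$ \cite{kwong,wein}.
\end{itemize}
By the first fact and dominated convergence, $\Psi(|t|)=\int U^p(y)U(y-t)\,dy$ satisfies
\begin{equation}\label{psi}
\Psi(s)\sim-\Psi'(s)\sim c'\,s^{-(N-1)/2}e^{-s}\qquad(s\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{chain}]
By a translation, a constant scaling and a linear change of gauge, we may assume that $z_0=0$, $V(0)=K(0)=1$, $A(0)=0$, and $\eps\le Cr/|\log r|$. Multiply $A$, $V-1$, $K-1$ by a cut-off function at scale $r$ equal to $1$ on $B_r$, and set $y=x/\eps$. We obtain an equation
$$
\mathcal S(v):=-\sum_j(\partial_j-iA_j)^2v+Vv-Kg(v)=0,
$$
to be solved for $|y|<r/\eps$. Its coefficients satisfy, on all of $\R^N$,
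$$
|A|+|V-1|+|K-1|\le Cr,\qquad|A'|+|\nabla V|+|\nabla K|\le C\eps .
$$
Put $\gamma=\min\{1,p-1\}$, and fix $\beta<1$ with $\beta(2+\gamma)>2$. Let
$$
d=\tfrac12|\log r|,\qquad\lambda=e^{-\beta d/2},\qquad n=\lceil2r/(\eps d)\rceil+1\le Cr/(\eps d).
$$
Then, as $r\to0$,
\begin{equation}\label{scales}
r\le\lambda^{2+\gamma}=o(\Psi(d)/d).
\end{equation}
All the estimates below are uniform in $\eps$, in $n$, and in the parameters
$$
\xi_j=(\xi_{j0},\dots,\xi_{jN})\in[-1,1]^{N+1},\qquad-n\le j<n .
$$
Define phases $\omega_j$ and centers $t_j$, for $|j|\le n$, by $\omega_0=0$, $t_0=0$ and
$$
\omega_{j+1}-\omega_j=\xi_{j0},\qquad t_{j+1}-t_j=(d+\xi_{j1},\xi_{j2},\dots,\xi_{jN}).
$$
Fix a nonzero radial function $0\le\zeta\in C_c^\infty(B_1)$, and set
$$
U_j=e^{i\omega_j}U(\cdot-t_j),\qquad W=\sum_{|j|\le n}U_j,\qquad Z_{jk}=\zeta(\cdot-t_j)\,\partial_kU_j\quad(0\le k\le N).
$$
The matrix $(\int\zeta\,\partial_kU\cdot\partial_lU)_{k,l}$ is diagonal and positive.

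Let $\|\psi\|_s$ be the sum of the $L^2$ and $L^\infty$ norms of $\psi$ on the slab $\{|y_1-s|<1\}$. Let $Y$ and $X$ be the Banach spaces with norms
$$
\|\psi\|_Y=\sup_s\|\psi\|_s,\qquad\|\phi\|_X=\|\phi\|_Y+\|\nabla\phi\|_Y .
$$
These norms are translation invariant. The kernel of $(-\Delta+1)^{-1}$ and its gradient are integrable, so this operator is bounded from $Y$ to $X$. We also have
\begin{equation}\label{tails}
\|U_j\|_s+\|\nabla U_j\|_s\le Ce^{-\beta|s-t_{j1}|}.
\end{equation}

\smallskip\noindent\textbf{Step I.} Let $\mathcal L=-\Delta+1-g'(W)$. For small $r$ and every $\psi\in Y$, the problem
$$
\mathcal L\phi=\psi+\sum_{j,k}c_{jk}Z_{jk},\qquad\int\phi\cdot Z_{jk}=0\quad\text{for all }j,k
$$
has a unique solution $(\phi,c)$ with $\phi\in X$ and $c_{jk}\in\R$. It satisfies $\|\phi\|_X+\max|c_{jk}|\le C\|\psi\|_Y$.

Suppose that the estimate fails. Then there is a sequence with $r\to0$, $\|\phi\|_X+\max|c_{jk}|=1$ and $\|\psi\|_Y\to0$. For any choice of indices $j$, a subsequence of $e^{-i\omega_j}\phi(\cdot+t_j)$ converges locally uniformly to a bounded solution $\phi_\infty$ of
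$$
\mathcal L_0\phi_\infty=\sum_kc_k\zeta\partial_kU,\qquad\int\phi_\infty\cdot\zeta\partial_kU=0 ,
$$
where $c_k=\lim c_{jk}$. Since $g'(U)$ decays exponentially, $\phi_\infty\in H^1$. Pairing with $\partial_lU$ gives $c_l=0$, and then nondegeneracy gives $\phi_\infty=0$.

Hence $\max|c_{jk}|\to0$, and $\phi\to0$ uniformly on $\bigcup_jB_\rho(t_j)$ for each $\rho$. Outside this union $|W|\le Ce^{-\rho/2}$. Therefore $\|g'(W)\phi\|_Y\to0$, and the equation gives $\|\phi\|_X\to0$. This is a contradiction.

For fixed parameters, $\phi\mapsto g'(W)\phi$ is compact from $X$ to $Y$. Existence thus follows from the estimate and the Fredholm alternative.

\smallskip\noindent\textbf{Step II.} For small $r$ there are $\phi$ and $c_{jk}$, depending continuously on $\xi$, such that $v=W+\phi$ satisfies
\begin{equation}\label{projected}
\mathcal S(v)=\sum_{j,k}c_{jk}Z_{jk},\qquad\|\phi\|_X\le C\lambda^{1+\gamma}.
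\end{equation}
Given $s$, let $t_{j1}$ be nearest to $s$, and put $a=|s-t_{j1}|$. The other $t_{i1}$ are at distance at least $b=\max\{a,d-1-a\}$ from $s$. With $\Gamma=\sum_{i\ne j}|U_i|$ we have
$$
\Big|g(W)-\sum_ig(U_i)\Big|\le C\big(|U_j|^{p-1}\Gamma+\Gamma^p\big).
$$
By \eqref{tails}, the norm $\|\cdot\|_s$ of this function is at most $Ce^{-\beta(\gamma a+b)}$. Since $\gamma a+b\ge(1+\gamma)(d-1)/2$, it is at most $C\lambda^{1+\gamma}$.

On bounded subsets of $X$, the map $v\mapsto\mathcal S(v)-(-\Delta v+v-g(v))\in Y$ has size and Lipschitz constant $O(r)$. Also $g'$ is locally $\gamma$-H\"older continuous. Hence $\mathcal S(W+\phi)=\mathcal L\phi-\mathcal N(\phi)$, where $\|\mathcal N(0)\|_Y\le C\lambda^{1+\gamma}$ and $\mathcal N$ has Lipschitz constant $O(r+\rho^\gamma)$ on $\{\|\phi\|_X\le\rho\}$. The claim follows from Step I and the contraction principle with parameters.

\smallskip\noindent\textbf{Step III.} We express the multipliers through fluxes. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\frac12]$ and to $0$ on $[\frac12,\infty)$. Put $s_j=\frac12(t_{j1}+t_{j+1,1})$, $\chi_j(y)=\chi(y_1-s_j)$, and
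$$
\tau_{jk}=\int T_{1k}\,\partial_1\chi_j,\qquad-n\le j<n,\quad0\le k\le N ,
$$
where $T$ is the tensor of $v$ for the rescaled equation. Test \eqref{law} with $\chi_j-\chi_{j-1}$; this is legitimate because all terms are integrable on slabs. For $|j|<n$ we get
\begin{equation}\label{flux}
\tau_{jk}-\tau_{j-1,k}=\sum_lc_{jl}\int Z_{jl}\cdot D_kv+\varphi_{jk},\qquad\varphi_{jk}:=\int(\chi_j-\chi_{j-1})\Phi_k .
\end{equation}
By \eqref{tails} and \eqref{projected}, the integral of $|\nabla v|^2+|v|^2$ over the support of $\chi_j-\chi_{j-1}$ is bounded. Hence $|\varphi_{jk}|\le C\eps$. The matrix $(\int Z_{jl}\cdot D_kv)_{k,l}$ tends to $(\int\zeta\,\partial_lU\cdot\partial_kU)_{k,l}$, so it is invertible for small $r$.

Next we claim that
\begin{equation}\label{tau}
\tau_{jk}=\int g(U_j)\cdot\partial_kU_{j+1}+O(\lambda^{2+\gamma}).
\end{equation}
Write $a=U_j$ and $b=U_{j+1}$. In the norm $\|\cdot\|_{s_j}$, the functions $a,b$ and their gradients are $O(\lambda)$, while $v-a-b$ and its gradient are $O(\lambda^{1+\gamma})$. Up to $O(\lambda^{2+\gamma})$ we may therefore replace $v$ by $a+b$, set $A=0$ and $V=K=1$, and add or drop the terms containing $F$.

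With these coefficients the tensors of $a$ and of $b$ are divergence free and decay exponentially, so their fluxes vanish. What remains is the mixed part
$$
\partial_la\cdot\partial_kb+\partial_lb\cdot\partial_ka-\delta_{lk}\Big(\sum_{i=1}^N\partial_ia\cdot\partial_ib+a\cdot b\Big).
$$
For each $k=0,\dots,N$, its divergence in $l$ is $-g(a)\cdot\partial_kb-g(b)\cdot\partial_ka$. Its flux is thus $\int\chi_j\,(g(a)\cdot\partial_kb+g(b)\cdot\partial_ka)$. Summing over unit slabs and using \eqref{tails}, we find
$$
\int(1-\chi_j)|a|^p|\partial_kb|+\int\chi_j|b|^p|\partial_ka|\le C\lambda^{2+\gamma}.
$$
This proves \eqref{tau}.

With $t=t_{j+1}-t_j$, the integral in \eqref{tau} equals $-\Psi(|t|)\sin\xi_{j0}$ for $k=0$. For $k\ge1$ it equals $-\Psi'(|t|)\frac{t_k}{|t|}\cos\xi_{j0}$, where here $t_k$ is the $k$-th coordinate of $t$.

\smallskip\noindent\textbf{Step IV.} Define the continuous functions of $\xi$
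$$
\Lambda_{jk}=\tau_{jk}-\delta_{k1}\Psi(d)-\sum_{-n<i\le j}\varphi_{ik},\qquad-n\le j<n .
$$
The last sum is $O(n\eps)=O(r)$, and $|t|=d+\xi_{j1}+O(1/d)$. By \eqref{psi}, \eqref{scales} and \eqref{tau}, as $r\to0$,
\begin{align*}
\Lambda_{j0}/\Psi(d)&=-e^{-\xi_{j1}}\sin\xi_{j0}+o(1),\\
\Lambda_{j1}/\Psi(d)&=e^{-\xi_{j1}}\cos\xi_{j0}-1+o(1),\\
d\,\Lambda_{jk}/\Psi(d)&=\xi_{jk}\,e^{-\xi_{j1}}\cos\xi_{j0}+o(1)\qquad(2\le k\le N).
\end{align*}
Since $e\cos1>1$, for small $r$ each $\Lambda_{jk}$ has constant and opposite signs on the two faces $\xi_{jk}=\pm1$ of the cube of parameters. By the Poincar\'e--Miranda theorem the $\Lambda_{jk}$ have a common zero.

At this zero, \eqref{flux} gives $c_{jl}=0$ for $|j|<n$. The functions $Z_{\pm n,k}$ vanish for $|y|<r/\eps$, because $n(d-1)\ge r/\eps+1$. So $v$ solves the equation in this ball. Moreover $v(0)=U(0)+o(1)$, and the energy of $v$ in the ball is at most $Cn$. In the original variables the energy is at most $Cn\eps^N\le C\eps^{N-1}r/|\log r|$.
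\end{proof}

Theorems~\ref{main} and~\ref{chain} together determine the cost of a misplaced spike.

\begin{corollary}
Let $z_0\notin\mathfrak S_p$, let $\delta$ and $r$ be small, and let $\eps\le r/|\log r|$. The infimum of $E_\eps(u;B_r(z_0))$, over the solutions in $B_r(z_0)$ with $|u(z_0)|>\delta$, lies between two positive constant multiples of $\eps^{N-1}r/|\log r|$.
\end{corollary}

\subsection{Rings held by the magnetic field}

The solutions of Theorem~\ref{chain} are local. We now show that the exponent $N-1$ is also optimal for entire solutions. The example is in the spirit of \cite{bcn} and uses the vortex ansatz of \cite{el}. Write $x=(x',x'')\in\R^2\times\R^{N-2}$, and let $(\rho,\alpha)$ be the polar coordinates of $x'$.

\begin{theorem}\label{ring}
Let $N\ge2$, $K=1$ and $A(x)=(1+|x''|^2)(x_2,-x_1,0,\dots,0)$. Let $V=V(\rho,x'')\in C^1(\R^N)$ be bounded, with $\inf V>0$. For $\eps_h=1/h$ there are solutions in $\R^N$ with $E_{\eps_h}(u_h;\R^N)\le C\eps_h^{N-1}$ whose concentration set contains a circle $\{\rho=\rho_*>0,\ x''=x''_*\}$.
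\end{theorem}

\begin{proof}
Write $\eps=1/h$. Off the axis $\{\rho=0\}$, the function $u=w(\rho,x'')e^{ih\alpha}$ with $w\ge0$ solves \eqref{S} if
$$
-\eps^2\Delta w+\widetilde Vw=w^p,\qquad\widetilde V=V+\Big(\frac1\rho+\rho(1+|x''|^2)\Big)^2 .
$$
Moreover $|Du|^2+V|u|^2=\eps^2|\nabla w|^2+\widetilde Vw^2$. We have $\widetilde V\ge\rho^{-2}$, and $\widetilde V\to\infty$ as $|x|\to\infty$. By compactness, the quotient
$$
\|w\|_{p+1}^{-2}\int\eps^2|\nabla w|^2+\widetilde Vw^2
$$
therefore has a nonnegative minimizer among the functions $w(\rho,x'')\in H^1(\R^N)$. A multiple $w$ of it solves the equation. Comparison with a fixed bump function of $((\rho-1)/\eps,x''/\eps)$ gives
$$
\int\eps^2|\nabla w|^2+\widetilde Vw^2=\int w^{p+1}\le C\eps^{N-1}.
$$
Since $w/\rho\in L^2$, we have $u\in H^1_{\rm loc}$. The axis has zero capacity, so $u$ solves \eqref{S} in $\R^N$.

The function $w=|u|$ is continuous and vanishes on the axis. It tends to $0$ at infinity by the subsolution estimate of Lemma~\ref{small}. Let $M$ be its maximum, attained at a point $x_h$ at distance $\rho_h>0$ from the axis. The equation gives
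$$
M^{p-1}\ge\widetilde V(x_h)\ge\max\{1,\rho_h^{-2}\}.
$$
Put $\ell=\eps M^{-(p-1)/2}\le\rho_h/h$. The function $w(x_h+\ell y)/M$ equals $1$ at $y=0$ and has Laplacian at least $-1$. Hence its mean over $B_1$ is at least $1/2$. For $h\ge2$, the $h$ rotations of $B_\ell(x_h)$ by multiples of $2\pi/h$ are disjoint. Therefore
$$
C\eps^{N-1}\ge\int w^{p+1}\ge c\,hM^{p+1}\ell^N=c\,\eps^{N-1}M^{\kappa_p/2}.
$$
So $M$, and with it $\widetilde V(x_h)$, is bounded. The points $x_h$ thus stay in a compact set disjoint from the axis. Since $M\ge1$, any of their limit points lies in $\Z$. By symmetry, so does the circle through it.
\end{proof}

\begin{remark}
If $V=2+\arctan\rho^2$, the circle misses $\mathfrak S_p$. Thus neither (i) nor (ii) of Theorem~\ref{main} can be dropped, and $o(\eps^{N-1})$ cannot be replaced by $O(\eps^{N-1})$.

For $N\ge3$, take instead $V=2+\arctan x_N$, so that $\mathfrak S_p=\emptyset$. If $A=0$, there is no nonzero $H^1$ solution, since integrating \eqref{law} gives $\int|u|^2\partial_NV=0$. For arbitrary $A$, no sequence of energy $o(\eps^{N-1})$ concentrates anywhere. For the field of Theorem~\ref{ring}, concentration occurs at energy $O(\eps^{N-1})$. So $\eps^{N-1}$ is exactly the energy at which the magnetic field can begin to hold entire solutions away from the critical points of $\Sigma$.
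\end{remark}

\end{document}
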